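\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\hf}{\tfrac12}
\newcommand{\tV}{\widetilde V}
\newcommand{\tW}{\widetilde W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Twisted $2k$th moments: a secondary term and the optimal error]{Twisted $2k$th moments of primitive Dirichlet $L$-functions: a secondary term and the optimal error}
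\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baluyot and Turnage-Butterbaugh evaluated twisted mean values, over even primitive characters of conductor about $Q$, of Dirichlet polynomials of length $X\in(Q,Q^2)$ approximating $L^k(\frac12,\chi)$. They assumed the Generalized Lindel\"of Hypothesis. Under the same hypothesis we obtain a power saving for twists of length $H$ in the whole range $XH\le Q^{2-\varepsilon}$. If the Riemann Hypothesis also holds, we show for every $k$ that their error term is an explicit secondary term, of size about $Q^{3/2}H^{1/2}$, plus $O(Q^{1/2+\varepsilon}(XH)^{3/4})$. The secondary term is present for every $k$, and the case $k=2$ shows that neither the remaining error nor the range can be improved.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Historical background and motivation}

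The recipe of Conrey, Farmer, Keating, Rubinstein, and Snaith \cite{CFKRS} predicts every even moment of the family of primitive Dirichlet $L$-functions. The prediction is a sum of terms, each obtained by exchanging $\ell$ of the shifts attached to $\chi$ with $\ell$ of those attached to $\overline\chi$. These are the $\ell$-swap terms. For a single prime modulus the prediction is known up to the fourth moment \cite{Young}. With an average over the modulus, the asymptotic large sieve of Conrey, Iwaniec, and Soundararajan \cite{ALS,CIS} reaches the sixth moment \cite{CIS6,CLMR6}. With a further short average along the critical line, it gives the leading term of the eighth \cite{CLMR8}.

For higher moments one can still test the recipe on Dirichlet polynomials. Conrey and Keating \cite{CK} proposed, for $\zeta(s)$, that the swap terms appear one at a time as the polynomials grow longer. Baluyot and Turnage-Butterbaugh \cite{BT} confirmed the first step of this picture for Dirichlet characters. Assuming the Generalized Lindel\"of Hypothesis (GLH), they recovered the zero- and one-swap terms for polynomials of length $X<Q^2$, for moments of any order and with twists. Rodgers and Soundararajan \cite{RS} had studied the related variance of divisor sums in progressions. More recently, Conrey, Kwan, Lin, and Turnage-Butterbaugh \cite{CKLT} refined the asymptotic large sieve for twists of $L$-functions of degree two and three. In degree three, where the relevant length is $X=Q^{3/2}$, they reach the error $O(Q^{7/4+\varepsilon})$. This has the shape $QX^{1/2}$, which also occurs in \cite{BT}.

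In this paper we determine how large the error in the theorem of \cite{BT} really is. It has two sources. One is a term of size $Q^{3/2}$ which the recipe omits. For the second moment to a single modulus, a term of this kind was found by Heath-Brown \cite{HB} and studied further by Conrey \cite{Con}. The other has size $Q^{1/2}X^{3/4}$ and comes from the zeros of $\zeta(s)$.

\section{Main results}\label{sec:results}

We use the notation of \cite{BT}. For a finite multiset $A$ of complex numbers, define $\tau_A$ by $\sum_m\tau_A(m)m^{-s}=\prod_{\alpha\in A}\zeta(s+\alpha)$, and put $A_s=\{\alpha+s:\alpha\in A\}$ and $A^-=\{-\alpha:\alpha\in A\}$. Let $W\not\equiv0$ and $V$ be smooth nonnegative functions with compact support in $(0,\infty)$ and $[0,\infty)$ respectively, with $V(0)>0$. A tilde denotes the Mellin transform, and $\XX(s)=\zeta(s)/\zeta(1-s)$. The symbol $\flat$ restricts a sum to even primitive characters, of which there are $\phi^\flat(q)$ modulo $q$. The object of study is
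\begin{equation}\label{Sdef}
\cS(h,k)=\sum_qW\Big(\frac qQ\Big)\sideset{}{^\flat}\sum_{\chi\bmod q}\ \sum_{m,n\ge1}\frac{\tau_A(m)\tau_B(n)}{\sqrt{mn}}\chi(mh)\overline\chi(nk)V\Big(\frac mX\Big)V\Big(\frac nX\Big).
\end{equation}
For a small fixed $\epsilon>0$, the sum of the $\ell$-swap terms is
\begin{equation}\label{Idef}
\cI_\ell(h,k)=\sum_{(q,hk)=1}W\Big(\frac qQ\Big)\frac{\phi^\flat(q)}{(2\pi i)^2}\int_{(\epsilon)}\int_{(\epsilon)}\tV(s_1)\tV(s_2)X^{s_1+s_2}\mathcal R_\ell(A_{s_1},B_{s_2})\,ds_1\,ds_2,
\end{equation}
where
\[
\mathcal R_\ell(A,B)=\sum_{\substack{S\subseteq A,\ T\subseteq B\\|S|=|T|=\ell}}\mathcal Z_q\big((A\smallsetminus S)\cup T^-,(B\smallsetminus T)\cup S^-\big)\prod_{\gamma\in S\cup T}\frac{\XX(\hf+\gamma)}{q^\gamma},
\]
and $\mathcal Z_q(E,F)$ is the continuation \eqref{Zq} of the sum of $\tau_E(m)\tau_F(n)/\sqrt{mn}$ over $mh=nk$, $(mn,q)=1$. Put
\[
\cE(h,k)=\cS(h,k)-\cI_0(h,k)-\cI_1(h,k).
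\]
For a function $\mathcal F(h,k)$, let $\|\mathcal F\|_H$ be the $\ell^2$ operator norm of the matrix $(\mathcal F(h,k))_{h,k\le H}$, and write
\[
\mathcal F[\lambda]=\sum_{h,k\le Q^\vartheta}\frac{\lambda_h\overline{\lambda_k}}{\sqrt{hk}}\mathcal F(h,k).
\]
Let $X=Q^\eta$ with $1<\eta<2$, let $0<\vartheta<2-\eta$, let the shifts be $\ll1/\log Q$, and let $\lambda_h\ll_\varepsilon h^\varepsilon$. The main theorem of \cite{BT} states that GLH implies
\begin{equation}\label{BT}
\cE[\lambda]\ll Q^{1+\frac{\eta+\vartheta}2+\varepsilon}+Q^{\frac52-\frac\eta2+\vartheta+\varepsilon}.
\end{equation}
This saves a power on the main terms, which have size about $Q^2$, only if also $\vartheta<(\eta-1)/2$. In particular it never does so when $\vartheta\ge1/3$.

Our secondary term involves an Euler product. Let $h_p$ and $k_p$ be the exponents of $p$ in $h$ and $k$. Given $z_1,z_2\in\mathbb C$, put $w=1+z_1+z_2$ and $y=p^{w-2}$, and define
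\begin{equation}\label{Kp}
K_p(i,j)=\begin{cases}
p^{-(i-j)z_1}&\text{if }i>j,\\
p^{-(j-i)z_2}&\text{if }i<j,\\
\frac1{1-y}-\frac1{p-1}&\text{if }i=j>0,\\[2pt]
\frac{1-p^{-w}}{1-y}\big(1+\frac{y-1/p}{p-1}\big)&\text{if }i=j=0,
\end{cases}
\end{equation}
\[
Z_p=\sum_{m,n\ge0}\frac{\tau_A(p^m)\tau_B(p^n)}{p^{m(\frac12+s_1)+n(\frac12+s_2)}}K_p(m+h_p,n+k_p),
\]
\[
\cP_p=(1-y)Z_p\prod_{\alpha\in A}\big(1-p^{-\frac12-s_1-z_1-\alpha}\big)\prod_{\beta\in B}\big(1-p^{-\frac12-s_2-z_2-\beta}\big).
\]
Let $\cP(s_1,s_2,z_1,z_2)=\prod_p\cP_p$; its convergence is treated in Lemma~\ref{lem:P}. We set $\cJ(h,k)=\cJ_{A,B}(h,k)+\cJ_{B,A}(k,h)$, where
\begin{multline}\label{Jdef}
\cJ_{A,B}(h,k)=\frac{V(0)}{(2\pi i)^2}\prod_{\beta\in B}\zeta(\hf+\beta)\int_{(\epsilon)}\oint_{|v|=\epsilon/4}\tV(s)X^s\,\tW(\tfrac32+v-s)Q^{\frac32+v-s}\\
\times\zeta(\hf+s-v)\prod_{\alpha\in A}\zeta(1+v+\alpha)\ \cP(s,0,\hf+v-s,0)\,dv\,ds.
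\end{multline}
Finally, let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $\zeta(s)$. The Riemann Hypothesis (RH) says that $\Theta=\frac12$.

\begin{theorem}\label{thm:main}
Assume GLH. Let $A$ and $B$ be nonempty finite multisets of complex numbers $\ll1/\log Q$. Then, uniformly for $X,H\ge1$ with $XH\le Q^2$,
\[
\|\cE-\cJ\|_H\ll Q^{\Theta+\varepsilon}(XH)^{1-\frac\Theta2}+Q^{1+\varepsilon}H
\qquad\text{and}\qquad
\|\cJ\|_H\ll Q^{\frac32+\varepsilon}H^{\frac12}.
\]
\end{theorem}

If $X\ge Q$, then $H\le Q$ and the term $Q^{1+\varepsilon}H$ may be dropped. Since $\sum_{h\le H}|\lambda_h|^2/h\ll Q^\varepsilon$, we obtain the following.

\begin{corollary}\label{cor}
Assume GLH. Let $X=Q^\eta$ with $1\le\eta\le2$, let $0\le\vartheta\le2-\eta$, and let $\lambda_h\ll_\varepsilon h^\varepsilon$. Then $\cE[\lambda]\ll Q^{1+(\eta+\vartheta)/2+\varepsilon}$. If RH also holds, then
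\begin{equation}\label{RHbounds}
(\cE-\cJ)[\lambda]\ll Q^{\frac12+\frac34(\eta+\vartheta)+\varepsilon},\qquad
\cE[\lambda]\ll Q^{\frac12+\frac34(\eta+\vartheta)+\varepsilon}+Q^{\frac32+\frac\vartheta2+\varepsilon}.
\end{equation}
\end{corollary}

Thus the second term of \eqref{BT} can be deleted with no new hypothesis, and we save a power whenever $\eta+\vartheta<2$. The next two theorems show that both terms in \eqref{RHbounds} are needed. In them, $X=Q^\eta$ with $\eta\in(1,2)$ fixed, and $\lambda$ may depend on $Q$.

\begin{theorem}\label{thm:J}
Let $A=B$ consist of $r\ge1$ zeros. There is a constant $c=c(r,\eta,V,W)$ with $(-1)^{r+1}c>0$ such that
\[
\cJ(1,1)\sim c\,Q^{\frac32}(\log Q)^{r^2-1}.
\]
For fixed $0<\vartheta\le2-\eta$ there are $\lambda_h\in\{0,\pm1\}$ with $|\cJ[\lambda]|\gg Q^{(3+\vartheta)/2}/\log Q$.
\end{theorem}

\begin{theorem}\label{thm:omega}
Assume GLH and RH. Let $A=B=\{0,0\}$ and fix $0\le\vartheta\le2-\eta$. There are fixed weights $V,W$ and coefficients $0\le\lambda_h\le1+\log h$ such that
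\[
\cE[\lambda]=\Omega\big(Q^{\frac12+\frac34(\eta+\vartheta)}\big)\qquad(Q\to\infty).
\]
The same statement holds with $\cE-\cJ$ in place of $\cE$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item Both bounds in \eqref{RHbounds} have the best possible exponent for every $1<\eta<2$ and $0\le\vartheta\le2-\eta$. For the second bound, use Theorem~\ref{thm:J} when $3\eta+\vartheta<4$ and Theorem~\ref{thm:omega} otherwise. When $1<\eta<4/3$ we obtain the asymptotic formula $\cE(1,1)\sim cQ^{3/2}(\log Q)^{r^2-1}$ for the $2r$th moment, for every $r$.
\item At $\vartheta=2-\eta$, Theorem~\ref{thm:omega} gives $\Omega(Q^2)$. So the range $\eta+\vartheta<2$ for a power saving is optimal too.
\item GLH and RH both follow from the Generalized Riemann Hypothesis for Dirichlet $L$-functions. A proof of the latter, following a construction of Alp\"oge as arranged by Sernau, is given in the recent preprint \cite[Theorem~1.1]{Liu}. Granting that theorem, all our results are unconditional, with $\Theta=\frac12$. Our proofs do not use it.
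\item We do not prove the full conjecture $\cS\sim\sum_\ell\cI_\ell$ of \cite{BT} for $X>Q^2$. Also, Theorem~\ref{thm:omega} shows that our bounds are optimal as statements about all $A$ and $B$. It does not assert optimality for each individual pair of multisets.
\end{itemize}

The proof follows the general plan of \cite{CIS} and \cite{BT}. From these papers we take the switch to the complementary modulus, the cancellation between the two principal contributions, and the Mellin formula \eqref{beta}. We make three changes. We never truncate the M\"obius variable that detects primitivity, so it contributes the factor $1/\zeta(w)$; using RH on such a variable is familiar from the study of squarefree numbers \cite{MV}. We identify the one-swap terms exactly, before their contours are moved past any pole, by the $p$-adic counterpart of \eqref{beta}. We also evaluate the terms in which only one of the two polynomials contributes a pole, which are estimated in \cite{BT}. These give $\cJ$.

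\smallskip
\noindent\emph{Outline of the article.} Sections~\ref{sec:notation} and \ref{sec:recipe} contain preliminaries. Section~\ref{sec:setup} reduces Theorem~\ref{thm:main} to three propositions, which are proved in Sections~\ref{sec:principal}--\ref{sec:nonprincipal} and combined in Section~\ref{sec:finish}. Theorems~\ref{thm:J} and \ref{thm:omega} are proved in Sections~\ref{sec:J} and \ref{sec:omega}.

\section{Notation, conventions, and preliminaries}\label{sec:notation}

The number $\epsilon>0$ is small and fixed, and $Q$ is large in terms of it. In the proofs, $\varepsilon$ denotes a positive quantity that is $O(\epsilon)$ and may vary from line to line. Implied constants may depend on $\epsilon,|A|,|B|,V,W$, and a constant $C_0$ such that all shifts have modulus at most $C_0/\log Q$.

GLH is the bound $L(\frac12+it,\psi)\ll_\delta(q(1+|t|))^\delta$ for all $\delta>0$ and all characters $\psi\bmod q$, including $q=1$. It extends to $\re s\ge\frac12$, away from the pole. Fix $\theta\in(\Theta,\Theta+\epsilon)$ with $\theta\ne1$. By the Borel--Carath\'eodory theorem, as in \cite[\S14.2]{Tit}, $1/\zeta(w)$ has polynomial growth in $\re w\ge\theta$. Fix also a smooth function $U$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The only pole of $\widetilde U$ is at $0$, with residue $1$.

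For use in Section~\ref{sec:omega}, we prove Theorem~\ref{thm:main} in a slightly wider setting. First, $V$ may be the inverse Mellin transform, along $\re s=1$, of any function $\tV$ that decays rapidly in vertical strips and is holomorphic in $\re s>-\frac12$ except for at most a simple pole at $0$. We write $V(0)$ for the residue. Second, for $\kappa\in\{0,2\}$, we replace $X$ by $X(q/Q)^\kappa$ in \eqref{Sdef} and \eqref{Idef}, and add $\kappa s$ to the argument of $\tW$ in \eqref{Jdef}. Section~\ref{sec:results} has $\kappa=0$. Put
\[
\Phi(s_1,s_2,w)=\tV(s_1)\tV(s_2)X^{s_1+s_2}\,\tW(w+\kappa s_1+\kappa s_2)Q^w.
\]

We quote three results. If $(ab,q)=1$, then \cite[Lemma~2]{CIS}
\begin{equation}\label{orth}
\sideset{}{^\flat}\sum_{\chi\bmod q}\chi(a)\overline\chi(b)=\frac12\sum_\pm\sum_{\substack{cd=q\\ d\mid a\pm b}}\mu(c)\phi(d).
\end{equation}
The large sieve \cite[Theorem~7.13]{IK}, in which $*$ indicates primitive characters, states that
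\begin{equation}\label{LS}
\sum_{q\le R}\ \sideset{}{^*}\sum_{\psi\bmod q}\Big|\sum_{h\le H}x_h\psi(h)\Big|^2\le(R^2+H)\sum_{h\le H}|x_h|^2.
\end{equation}
Lastly, put $\mathcal H(z_1,z_2)=\frac12\XX(z_1+z_2)\XX(1-z_1)\XX(1-z_2)$. For $a,b,\delta>0$ and $\re w=1+2\epsilon$, we have \cite[Proposition~2]{CIS}
\begin{equation}\label{beta}
\frac1{2\delta}\int_{-\delta}^\delta\frac12\sum_\pm|a\pm e^tb|^{1-w}\,dt=\frac1{2\pi i}\int_{(\epsilon)}\mathcal H(z_1,z_2)a^{-z_1}b^{-z_2}\frac{\sinh\delta z_2}{\delta z_2}\,dz_2,
\end{equation}
where $z_1=w-1-z_2$. The integral converges absolutely. Both sides are continuous in $a$ and $b$, so $a=b$ is allowed.

\section{The terms predicted by the recipe}\label{sec:recipe}

For multisets $E,F$ whose elements have real parts in $[-\frac1{10},\frac1{10}]$, let
\[
\zeta_{E,F}=\prod_{\substack{\gamma\in E\\ \gamma'\in F}}\zeta(1+\gamma+\gamma'),\qquad N_p=\prod_{\substack{\gamma\in E\\ \gamma'\in F}}(1-p^{-1-\gamma-\gamma'}),\qquad B_p=\sum_{m+h_p=n+k_p}\frac{\tau_E(p^m)\tau_F(p^n)}{p^{(m+n)/2}}.
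\]
Then $N_pB_p\ll1$, and $N_pB_p=1+O(p^{-3/2})$ for $p\nmid hk$. For $(q,hk)=1$, the continuation used in \eqref{Idef} is
\begin{equation}\label{Zq}
\mathcal Z_q(E,F)=\zeta_{E,F}\prod_{p\mid q}N_p\prod_{p\nmid q}N_pB_p.
\end{equation}

We use the following standard fact about the recipe (compare \cite[\S2.5]{CFKRS}). If a symmetric function of $x_1,\dots,x_n$ becomes holomorphic on multiplication by $\prod_{i<j}(x_i-x_j)$, then it is holomorphic, because the product is alternating. Applied to $A$ and to $B$, this shows that $\cI_\ell$ is holomorphic in the shifts. Plainly $\cS$ and $\cJ$ are too. By the maximum principle, applied to the bilinear forms that define the norm, it suffices to prove Theorem~\ref{thm:main} when the $\nu$th elements of $A$ and $B$ have modulus $2^\nu C_0/\log Q$. We assume this until the end of Section~\ref{sec:finish}. Then $\zeta(1+\hat\alpha-\alpha)\ll\log Q$ for distinct $\alpha,\hat\alpha\in A$, and likewise for $B$.

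Put $c_p=p^{-1}-p^{-2}-p^{-3}$ and
\[
\cK_{h,k}(E,F)=\zeta_{E,F}\prod_p\Big(1-\frac1p\Big)N_p\big(B_p+c_p\mathbf 1_{p\nmid hk}\big).
\]

\begin{lemma}\label{lem:qsum}
Suppose that $h,k\le Q^2$, that the elements of $E$ and $F$ have real parts in $[-2\epsilon,2\epsilon]$, and that $|\re\nu|\le1$. Then
\[
\sum_{(q,hk)=1}W\Big(\frac qQ\Big)\Big(\frac Qq\Big)^{\nu}\phi^\flat(q)\mathcal Z_q(E,F)=\frac{Q^2}2\tW(2-\nu)\cK_{h,k}(E,F)+O\big(Q^{1+\varepsilon}(1+|\nu|)|\zeta_{E,F}|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{orth}, $\phi^\flat=\frac12\mu*\phi+O(1)$, and the $O(1)$ contributes an acceptable error. The Dirichlet series of $(\mu*\phi)(q)\mathcal Z_q(E,F)$ over $(q,hk)=1$ is
\[
\zeta_{E,F}\,\zeta(w-1)\prod_{p\mid hk}(1-p^{1-w})N_pB_p\prod_{p\nmid hk}N_p\big((B_p-1)(1-p^{1-w})+(1-p^{-w})^2\big).
\]
The last local factor is $N_pB_p+O(p^{5\epsilon-\re w})$. Hence the products converge absolutely and are $O(Q^\varepsilon)$ in $\re w\ge1+6\epsilon$. Apply Mellin inversion to $W$ and move the contour to this line. The pole at $w=2$ gives the main term, since $(1-p^{-2})^2=(1-p^{-1})(1+c_p)$.
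\end{proof}

For $\alpha\in A$ and $\beta\in B$, write
\[
A'=(A\smallsetminus\{\alpha\})_{s_1}\cup\{-\beta-s_2\},\qquad B'=(B\smallsetminus\{\beta\})_{s_2}\cup\{-\alpha-s_1\}.
\]
The lemma gives $\cI_1(h,k)=\cI_1^\circ(h,k)+O(Q^{1+\varepsilon})$, where
\begin{multline}\label{I1}
\cI_1^\circ(h,k)=\sum_{\alpha,\beta}\frac1{2(2\pi i)^2}\int_{(\epsilon)}\int_{(\epsilon)}\Phi(s_1,s_2,2-\alpha-\beta-s_1-s_2)\\
\times\XX(\hf+\alpha+s_1)\XX(\hf+\beta+s_2)\cK_{h,k}(A',B')\,ds_1\,ds_2.
\end{multline}

\section{Initial setup and outline of the proof of Theorem~\ref{thm:main}}\label{sec:setup}

Let $(x_h)_{h\le H}$ and $(x'_k)_{k\le H}$ be unit vectors, and put
\[
X_0=XQ^\epsilon,\qquad N=X_0H,\qquad D=N^{1/2}.
\]
The terms of \eqref{Sdef} with $mh=nk$ sum to exactly $\cI_0(h,k)$. In the others we may assume $m,n\le X_0$, by the decay of $V$. Mellin inversion then gives
\begin{multline}\label{start}
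\sum_{h,k}x_hx'_k(\cS-\cI_0)(h,k)\\
=\frac1{(2\pi i)^2}\int_{(\epsilon)}\int_{(\epsilon)}\tV(s_1)\tV(s_2)X^{s_1+s_2}\sum_{a\ne b}u_1(a)u_2(b)\Delta(a,b)\,ds_1\,ds_2+O(1).
\end{multline}
Here
\[
u_1(a)=\sum_{\substack{hm=a\\ m\le X_0}}\frac{x_h\tau_A(m)}{m^{1/2+s_1}},\qquad
u_2(b)=\sum_{\substack{kn=b\\ n\le X_0}}\frac{x'_k\tau_B(n)}{n^{1/2+s_2}},
\]
\[
\Delta(a,b)=\sum_qW_1\Big(\frac qQ\Big)\sideset{}{^\flat}\sum_{\chi\bmod q}\chi(a)\overline\chi(b),\qquad W_1(t)=W(t)t^{\kappa(s_1+s_2)}.
\]
The sequences $u_i$ are supported on $[1,N]$, and the divisor bound gives $\|u_i\|_2\ll Q^\varepsilon$. In this section and in Sections~\ref{sec:principal} and \ref{sec:nonprincipal}, implied constants may grow like a fixed power of $1+|s_1|+|s_2|$. The decay of $\tV$ absorbs this.

For $a\ne b$, write $g=(a,b)$, $a=ga'$, $b=gb'$, and $f_\pm=|a'\pm b'|$. Let $P_w(n)=\prod_{p\mid n}(1-p^{-w})^{-1}$, and for a function $F$ of $w$ put
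\[
\langle F\rangle=\frac1{2\pi i}\int_{(\theta)}\tW_1(w)Q^w\frac{P_w(ab)}{\zeta(w)}F(w)\,dw.
\]
Moving the contour to $\re w=2$ shows that, for every real $d>0$,
\begin{equation}\label{csum}
\langle d^{-w}\rangle=\sum_{(c,ab)=1}\mu(c)W_1(cd/Q).
\end{equation}
The conditions $d\mid a\pm b$ and $(d,ab)=1$ together are equivalent to $d\mid f_\pm$ and $(d,g)=1$. So \eqref{orth} gives
\[
\Delta(a,b)=\frac12\sum_\pm\sum_{d\mid f_\pm,\ (d,g)=1}\phi(d)\langle d^{-w}\rangle=\cL(a,b)+\cU(a,b),
\]
where $\cL$ carries the weight $U(d/D)$ and $\cU$ the weight $1-U(d/D)$. Orthogonality modulo $d$ gives
\[
\cL(a,b)=\sum_dU\Big(\frac dD\Big)\langle d^{-w}\rangle\sum_{\substack{\psi\bmod d\\ \psi\text{ even}}}\psi(a)\overline\psi(b).
\]
In $\cU$ we use $\phi(d)\mathbf 1_{(d,g)=1}=d\sum_{e\mid d}\mu(e)(e,g)/e$, write $d=f_\pm/\ell$, and detect the condition $e\ell\mid f_\pm$ with characters. This yields
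\[
\cU(a,b)=\frac12\sum_\pm\sum_{e\le Q^{100}}\sum_{\ell\ge1}\frac{\mu(e)(e,g)}{e\,\phi(e\ell)}\Big(1-U\Big(\frac{f_\pm}{\ell D}\Big)\Big)\Big\langle\Big(\frac{f_\pm}\ell\Big)^{1-w}\Big\rangle\sum_{\psi\bmod e\ell}\psi(a')\overline\psi(\mp b').
\]
The restriction on $e$ loses nothing, since $f_\pm\le2N$. Write $\cL=\cL^0+\cL^r$ and $\cU=\cU^0+\cU^r$, where the superscript $0$ marks the contribution of the principal characters.

The principal part of $\cU$ leads to the series
\[
G(\omega)=\sum_{\substack{e,\ell\ge1\\(e\ell,a'b')=1}}\frac{\mu(e)(e,g)}{e\,\phi(e\ell)}\ell^{\omega-1}\qquad(\re\omega<1).
\]
Summing a geometric series at each prime gives
\begin{equation}\label{G}
G(\omega)=\zeta(2-\omega)\prod_{p\mid a'b'}(1-p^{\omega-2})\prod_{p\nmid a'b'}\Big(1+\frac{p^{\omega-2}-(p,g)/p}{p-1}\Big).
\end{equation}
The products are $O((ab)^\epsilon)$ in $\re\omega\le2-\epsilon$, and the residue of $G$ at $1$ is $-\phi(ab)/(ab)$. Define
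\[
\Delta^0(a,b)=\frac12\sum_\pm\big\langle G(w)f_\pm^{1-w}\big\rangle,
\]
and define $\cM(h,k)$ to be the coefficient of $x_hx'_k$ in the integral in \eqref{start} when $\Delta$ is replaced by $\Delta^0$. We shall prove the following.

\begin{prop}\label{prop:principal}
We have $\sum_{a\ne b}u_1(a)u_2(b)(\cL^0+\cU^0-\Delta^0)(a,b)\ll Q^{\theta+\varepsilon}N^{1-\theta/2}$.
\end{prop}

\begin{prop}\label{prop:M}
Assume the Lindel\"of Hypothesis for $\zeta(s)$. For $h,k\le H$,
\[
\cM(h,k)=\cI_1^\circ(h,k)+\cJ(h,k)+O\big(Q^{1+\varepsilon}(\sqrt{h/k}+\sqrt{k/h})\big).
\]
\end{prop}

\begin{prop}\label{prop:rest}
Assume GLH. Then
\[
\sum_{a\ne b}u_1(a)u_2(b)(\cL^r+\cU^r)(a,b)\ll Q^{\theta+\varepsilon}N^{1-\theta/2}+Q^{1+\varepsilon}H.
\]
\end{prop}

\section{The principal contributions \texorpdfstring{$\cL^0$ and $\cU^0$}{L0 and U0}}\label{sec:principal}

In this section we prove Proposition~\ref{prop:principal}. By Mellin inversion,
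\[
\cL^0(a,b)=\Big\langle\frac1{2\pi i}\int_{(2)}\widetilde U(z)D^z\frac{\zeta(w+z)}{P_{w+z}(ab)}\,dz\Big\rangle.
\]
Move the contour to $\re z=-\theta$. The pole at $z=0$ contributes $\langle\zeta(w)/P_w(ab)\rangle=W_1(1/Q)=0$. Taking the pole at $z=1-w$ into account, we obtain
\begin{equation}\label{L0}
\cL^0(a,b)=\frac{\phi(ab)}{ab}\big\langle\widetilde U(1-w)D^{1-w}\big\rangle+O(Q^{\theta+\varepsilon}D^{-\theta}).
\end{equation}

In $\cU^0$ we may extend the sum over $e$ to infinity at a cost of $O(Q^{-50})$. The Mellin transform of $1-U$ is $-\widetilde U(z)$ for $\re z<0$, so
\[
\cU^0(a,b)=-\frac12\sum_\pm\Big\langle\frac1{2\pi i}\int_{(-2)}\widetilde U(z)D^zG(w+z)f_\pm^{1-w-z}\,dz\Big\rangle+O(Q^{-50}).
\]
Move this contour to the right, to $\re(w+z)=2-\epsilon$. The pole at $z=0$ contributes $\Delta^0(a,b)$. The pole at $z=1-w$ contributes the negative of the main term of \eqref{L0}. Since $f_+\ge f_-=|a-b|/(a,b)$, it follows that
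\[
(\cL^0+\cU^0-\Delta^0)(a,b)\ll Q^{\theta+\varepsilon}D^{-\theta}\Big(1+D^2\frac{(a,b)}{|a-b|}\Big).
\]
For each $a\le N$, the sum of $(a,b)/|a-b|$ over $b\le N$, $b\ne a$, is at most $\sum_{g\mid a}\sum_{j\le N}2/j\ll Q^\varepsilon$. The same holds with $a$ and $b$ interchanged. Now use $2|u_1(a)u_2(b)|\le|u_1(a)|^2+|u_2(b)|^2$ and $D^2=N$. This proves Proposition~\ref{prop:principal}.

\section{The term \texorpdfstring{$\cM(h,k)$}{M(h,k)}: the one-swap terms and the secondary term}\label{sec:M}

In this section we prove Proposition~\ref{prop:M}. Throughout,
\[
w=1+z_1+z_2,\qquad t_1=\hf+s_1+z_1,\qquad t_2=\hf+s_2+z_2,\qquad t_3=2-w.
\]

\begin{lemma}\label{lem:P}
Suppose that the real part of each of
\[
s_1+s_2,\qquad z_1+z_2,\qquad t_i,\qquad t_i+t_j-1\quad(i\ne j)
\]
is at least $\epsilon/2$. Then $\cP$ converges absolutely and uniformly. Call a real number $\sigma$ \emph{allowed} if
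\[
-\re z_2\le\sigma\le\re z_1,\qquad\hf+\re s_1+\sigma\ge\epsilon/2,\qquad\hf+\re s_2-\sigma\ge\epsilon/2.
\]
For any choice of allowed numbers $\sigma_p$, we have $\cP\ll(hk)^\epsilon\prod_{p\mid hk}p^{(k_p-h_p)\sigma_p}$.
\end{lemma}

\begin{proof}
The hypotheses imply that an allowed $\sigma$ exists. For any such $\sigma$, \eqref{Kp} gives $K_p(i,j)\ll p^{(j-i)\sigma}$. Hence $Z_p$ converges absolutely and $\cP_p\ll p^{(k_p-h_p)\sigma}$.

Now let $p\nmid hk$. By the same bound, the terms of $Z_p$ with $m,n\ge1$ total $O(p^{-1-\epsilon/4})$. Let $L_1=\prod_\alpha(1-p^{-t_1-\alpha})^{-1}$, $L_2=\prod_\beta(1-p^{-t_2-\beta})^{-1}$, and $L_3=(1-p^{-t_3})^{-1}$. The terms with $m>n=0$ sum to $L_1-1$, those with $n>m=0$ sum to $L_2-1$, and $K_p(0,0)=L_3+O(p^{-1-\epsilon/4})$. Therefore
\[
\cP_p=\frac{L_1+L_2+L_3-2}{L_1L_2L_3}+O(p^{-1-\epsilon/4})=1+O(p^{-1-\epsilon/4}),
\]
because $(L_i-1)(L_j-1)\ll p^{-1-\epsilon/4}$ for $i\ne j$.
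\end{proof}

Every contour in this section stays within the region of the lemma.

\subsection{Separating the variables}
With $a=mh$ and $b=nk$, the definition of $\cM$ reads
\[
\cM(h,k)=\sum_{\substack{m,n\le X_0\\ mh\ne nk}}\frac1{(2\pi i)^3}\iiint\Phi(s_1,s_2,w)\frac{\tau_A(m)\tau_B(n)}{m^{1/2+s_1}n^{1/2+s_2}}\frac{G(w)P_w(ab)}{\zeta(w)}\,\frac12\sum_\pm f_\pm^{1-w}\,dw\,ds_1\,ds_2.
\]
Since $G(w)/\zeta(w)$ is regular at $1$, we may take $\re w=1+2\epsilon$. Let $\delta=Q^{-100}$, and replace $\frac12\sum_\pm f_\pm^{1-w}$ by the left side of \eqref{beta} at $(a',b')$. This changes it by $O(|w|N\delta)$, which is negligible. The new expression is $O(\delta^{-2\epsilon})$ for all $a',b'\ge1$. So we may add the terms with $mh=nk$ at a cost of $O(Q^{1+\varepsilon})$. We may also drop the conditions $m,n\le X_0$, as we see by moving $s_1$ or $s_2$ far to the right.

Take $\re s_1=\re s_2=1$ and apply \eqref{beta}. By \eqref{G} and \eqref{Kp},
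\[
\frac{G(w)P_w(ab)}{\zeta(w)}(a')^{-z_1}(b')^{-z_2}=\zeta(2-w)\prod_p(1-p^{w-2})K_p(\operatorname{ord}_pa,\operatorname{ord}_pb).
\]
The sum over $m$ and $n$ is therefore an Euler product. Up to $O(Q^{1+\varepsilon})$, we find that $\cM(h,k)$ equals
\begin{equation}\label{four}
\frac1{(2\pi i)^4}\iiiint\Phi\,\mathcal H\,\cP\,\zeta(t_3)\prod_{\alpha\in A}\zeta(t_1+\alpha)\prod_{\beta\in B}\zeta(t_2+\beta)\frac{\sinh\delta z_2}{\delta z_2}\,ds_1\,ds_2\,dz_1\,dz_2,
\end{equation}
taken over $\re s_i=1$ and $\re z_i=\epsilon$.

Move $s_1$ and $s_2$ to real part $\epsilon$. We cross simple poles at $s_1=\frac12-\alpha-z_1$ and at $s_2=\frac12-\beta-z_2$. This splits \eqref{four} as $\cM_0+\cM_A+\cM_B+\cM_{AB}$, where residues are taken in neither variable, in $s_1$ only, in $s_2$ only, or in both.

In $\cM_0$, the factor $\Phi$ is $O(Q^{1+\varepsilon})$ times a rapidly decaying function of $s_1,s_2,w$. Lemma~\ref{lem:P} with $\sigma_p=0$ gives $\cP\ll Q^\varepsilon$. By Stirling's formula and the Lindel\"of Hypothesis, the other factors are
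\[
\ll(1+|z_2|)^{3\epsilon-1}\min\{1,1/|\delta z_2|\},
\]
up to a power of $1+|s_1|+|s_2|+|w|$. Hence $\cM_0\ll Q^{1+\varepsilon}\delta^{-3\epsilon}\ll Q^{1+\varepsilon}$.

In the other three terms, $\Phi$ decays rapidly in all the remaining variables. There we may replace $(\sinh\delta z_2)/(\delta z_2)=1+O(\delta|z_2|)$ by $1$, with negligible error.

\subsection{The term $\cM_A$ gives $\cJ_{A,B}$}
Here $s_1=\frac12-\alpha-z_1$, so $t_1=1-\alpha$. Move $s_2$ to real part $-\frac12+3\epsilon$. On the new contour, $\re(s_1+s_2)\le3\epsilon$, $\re w=1+2\epsilon$, and $\sigma_p=0$ is allowed. So this contour contributes $O(Q^{1+\varepsilon})$. The only pole crossed is that of $\tV$ at $s_2=0$, with residue $V(0)$.

In the residue, use $s=\frac12-\alpha-z_1$ as a variable in place of $z_1$, and move it to $\re s=\epsilon$. No pole is crossed. Then move $z_2$ to real part $-\frac12+3\epsilon$. On the new contour, $\re w\le1+3\epsilon$ and $\sigma_p=\frac12-3\epsilon$ is allowed. So this contour contributes $O(Q^{1+\varepsilon}\sqrt{k/h})$. The only pole crossed is that of $\mathcal H$ at $z_2=0$. Its residue is $1$, since $\XX(1-z)\sim2/z$ as $z\to0$ and $\XX(z_1)\XX(1-z_1)=1$.

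At this pole, $w=\frac32-\alpha-s$, $t_2=\frac12$, and $t_3=\frac12+\alpha+s$. What remains is thus the contribution of the pole $v=-\alpha$ to \eqref{Jdef}. Summing over $\alpha$ gives
\[
\cM_A=\cJ_{A,B}(h,k)+O\big(Q^{1+\varepsilon}(1+\sqrt{k/h})\big).
\]
By symmetry, $\cM_B=\cJ_{B,A}(k,h)+O(Q^{1+\varepsilon}(1+\sqrt{h/k}))$.

\subsection{The term $\cM_{AB}$ equals $\cI_1^\circ$}
Here $z_1=\frac12-\alpha-s_1$, $z_2=\frac12-\beta-s_2$, and $w=2-\alpha-\beta-s_1-s_2$. Use $s_1,s_2$ as variables and move both to real part $\epsilon$. No pole is crossed. By the functional equation of $\zeta$,
\[
\mathcal H(z_1,z_2)\zeta(2-w)=\hf\XX(\hf+\alpha+s_1)\XX(\hf+\beta+s_2)\zeta(w-1).
\]
In view of \eqref{I1}, it remains to show that
\begin{equation}\label{match}
\zeta(w-1)\prod_{\hat\alpha\ne\alpha}\zeta(1+\hat\alpha-\alpha)\prod_{\hat\beta\ne\beta}\zeta(1+\hat\beta-\beta)\ \cP=\cK_{h,k}(A',B').
\end{equation}

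Put $C_p=(1-p^{1-w})(1-p^{-1})^{-1}(1-y)^{-1}$. Since $p^{-w}=1/(p^2y)$, multiplying out gives
\begin{equation}\label{K00}
K_p(0,0)=K_p(1,1)+c_pC_p.
\end{equation}
For $(i,j)\ne(0,0)$, the number $K_p(i,j)$ depends only on $i-j$; call it $K(i-j)$. For $|\xi|=1$, let $\xi_1=\xi p^{-z_1}$ and $\xi_2=\xi^{-1}p^{-z_2}$, so that $p\xi_1\xi_2y=1$. Then
\begin{equation}\label{pbeta}
\sum_{n\in\mathbb Z}K(n)\xi^n=\frac1{1-y}-\frac1{p-1}+\frac{\xi_1}{1-\xi_1}+\frac{\xi_2}{1-\xi_2}=C_p\frac{(1-\frac1{p\xi_1})(1-\frac1{p\xi_2})}{(1-\xi_1)(1-\xi_2)}.
\end{equation}
Indeed, the last two expressions are rational functions of $\xi$ with the same residues at their two poles, and both tend to $(py-1)/((p-1)(1-y))$ at infinity. This is the classical $p$-adic beta integral (see \cite[Chapter~2]{GGP}).

Consider $Z_p$ with $K_p(0,0)$ replaced by $K(0)$. It is the constant term in $\xi$ of the product of \eqref{pbeta} and
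\[
\xi^{k_p-h_p}\prod_{\gamma\in A_{s_1}}(1-\xi^{-1}p^{-\frac12-\gamma})^{-1}\prod_{\gamma\in B_{s_2}}(1-\xi p^{-\frac12-\gamma})^{-1}.
\]
We have $1/(p\xi_1)=\xi^{-1}p^{-\frac12-\alpha-s_1}$ and $\xi_2=\xi^{-1}p^{-\frac12+\beta+s_2}$. So multiplication by \eqref{pbeta} removes $\alpha+s_1$ from $A_{s_1}$ and inserts $-\beta-s_2$, which turns $A_{s_1}$ into $A'$. In the same way it turns $B_{s_2}$ into $B'$. The constant term is therefore $C_pB_p$, with $B_p$ formed from $(A',B')$. By \eqref{K00}, $Z_p=C_p(B_p+c_p\mathbf 1_{p\nmid hk})$, and so
\[
\cP_p=\Big(1-\frac1p\Big)(1-p^{1-w})\prod_{\hat\alpha\ne\alpha}(1-p^{-1-\hat\alpha+\alpha})\prod_{\hat\beta\ne\beta}(1-p^{-1-\hat\beta+\beta})\,\big(B_p+c_p\mathbf 1_{p\nmid hk}\big).
\]
The factors of $\zeta_{A',B'}$ missing from the left side of \eqref{match} are the $\zeta(1+\hat\alpha+\hat\beta+s_1+s_2)$. Their Euler products converge absolutely and cancel the corresponding factors of $\prod_pN_p$. This proves \eqref{match}, and with it Proposition~\ref{prop:M}.

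\section{The error terms \texorpdfstring{$\cL^r$ and $\cU^r$}{Lr and Ur}}\label{sec:nonprincipal}

In this section we prove Proposition~\ref{prop:rest}. One estimate handles both terms. For a character $\psi$, put
\[
T(\psi)=\sum_g\bigg|\sum_{\substack{(a',b')=1\\ a'\ne b'}}u_1(ga')u_2(gb')P_w(ga'b')\frac{\psi(a')\overline\psi(b')}{(a')^{z_1}(b')^{z_2}}\bigg|.
\]
Here $w,z_1,z_2$ are independent variables.

\begin{lemma}\label{lem:T}
Assume GLH. If $\re w\ge\frac12$, $|\re z_i|\le\epsilon$, and $1\le R\le Q^{200}$, then
\[
\sum_{j\le R}\ \sum_{\substack{\psi\bmod j\\ \psi\ne\psi_0}}T(\psi)\ll Q^\varepsilon(1+|z_1|+|z_2|)^{\epsilon/2}R(R+H).
\]
\end{lemma}

\begin{proof}
Let $\psi\bmod j$ be induced by the primitive character $\psi^*$, and put
\[
\mathcal N_i(\psi^*)=\sum_{J\le N}\Big|\sum_nu_i(Jn)\psi^*(n)n^{-z_i}\Big|^2.
\]
We first show that
\begin{equation}\label{TN}
T(\psi)\ll Q^\varepsilon\big(1+\mathcal N_1(\psi^*)+\mathcal N_2(\overline{\psi^*})\big).
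\end{equation}
Adding the terms $a'=b'=1$ costs $O(Q^\varepsilon\|u_1\|_2\|u_2\|_2)$. For coprime $a',b'$ we have $P_w(ga'b')=P_w(ga')P_w(gb')/P_w(g)$. Insert this, and remove the coprimality condition by M\"obius inversion. We obtain
\[
T(\psi)\ll Q^\varepsilon\Big(1+\sum_{J\le N}\big(|\Sigma_1(J)|^2+|\Sigma_2(J)|^2\big)\Big),\qquad\Sigma_1(J)=\sum_nu_1(Jn)P_w(Jn)\psi(n)n^{-z_1},
\]
where $\Sigma_2$ is formed in the same way from $u_2,\overline\psi,z_2$. Next,
\[
P_w(Jn)\psi(n)=P_w(J)\psi^*(n)\sum_{\nu\mid n}\varrho(\nu).
\]
Here $\varrho$ is multiplicative and supported on squarefree integers, with $\varrho(p)=-1$ if $p\mid j$, $\varrho(p)=(p^w-1)^{-1}$ if $p\nmid jJ$, and $\varrho(p)=0$ otherwise. Since $\re w\ge\frac12$, we have $\sum_{\nu\le N}|\varrho(\nu)|^2\ll Q^\varepsilon$. By the Cauchy--Schwarz inequality,
\[
|\Sigma_1(J)|^2\ll Q^\varepsilon\sum_\nu\Big|\sum_nu_1(J\nu n)\psi^*(n)n^{-z_1}\Big|^2.
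\]
Summing over $J$ and using the divisor bound proves \eqref{TN}.

To estimate $\mathcal N_1$, sort the factorizations $hm=Jn$ according to $J_1=(h,J)$. The inner sum in $\mathcal N_1$ becomes
\[
\sum_{J_1J_2=J}\bigg(\sum_{\substack{h\le H/J_1\\(h,J_2)=1}}\frac{x_{J_1h}\psi^*(h)}{h^{z_1}}\bigg)\bigg(\sum_{m\le X_0/J_2}\frac{\tau_A(J_2m)\psi^*(m)}{(J_2m)^{1/2+s_1}m^{z_1}}\bigg).
\]
The series $\sum_m\tau_A(J_2m)\psi^*(m)m^{-s}$ is $\prod_\alpha L(s+\alpha,\psi^*)$ times a product over $p\mid J_2$ that is $O(J_2^\epsilon)$ in $\re s\ge\frac12$. It has no pole there, as $\psi^*$ is not principal. By Perron's formula and GLH, the second bracket is therefore $O(J_2^{-1/2}Q^\varepsilon(1+|z_1|)^{\epsilon/4})$.

Apply Cauchy--Schwarz to the sum over $J_1J_2=J$, and \eqref{LS} to the first bracket. The sum of $\mathcal N_1(\psi^*)$ over primitive characters with conductor in $(1,R']$ is then
\[
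\ll Q^\varepsilon(1+|z_1|)^{\epsilon/2}(R'^2+H)\sum_{J_2\le N}\frac1{J_2}\sum_{J_1,h}|x_{J_1h}|^2\ll Q^\varepsilon(1+|z_1|)^{\epsilon/2}(R'^2+H).
\]
The same argument applies to $\mathcal N_2$. A primitive character of conductor about $R'$ induces $O(R/R')$ characters of modulus at most $R$. Summing over dyadic $R'\le R$ completes the proof.
\end{proof}

\subsection{The term $\cL^r$}
We have $\psi(a)\overline\psi(b)=|\psi(g)|^2\psi(a')\overline\psi(b')$. Apply Lemma~\ref{lem:T} with $z_1=z_2=0$ to dyadic ranges of $d\le2D$. Since $D\le Q^{1+\epsilon}$, the contribution of $\cL^r$ is
\[
\ll Q^{\theta+\varepsilon}\max_{1\le R\le2D}R^{1-\theta}(R+H)\ll Q^{\theta+\varepsilon}D^{2-\theta}+Q^{1+\varepsilon}H.
\]

\subsection{The term $\cU^r$}
Put $F_w(t)=t^{1-w}(U(t/2)-U(t))$, which is supported in $[1,4]$. Then
\[
d^{1-w}\big(1-U(d/D)\big)=\sum_{M=D,2D,4D,\dots}M^{1-w}F_w(d/M).
\]
Use this with $d=f_\pm/\ell$. By \eqref{csum}, only the terms with $M\ll Q$ contribute to $\cU^r$. Fix such an $M$. As $f_\pm\le2N/g$, we may restrict the sums over $g$ and $\ell$ to $g\ell M\le2N$. With $j=e\ell$, this gives
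\begin{equation}\label{weight}
\frac{(e,g)}{e\,\phi(e\ell)}\ll Q^\varepsilon\min\Big\{\frac1j,\frac N{Mj^2}\Big\}.
\end{equation}

We now separate $a'$ from $b'$. First,
\[
F_w\Big(\frac{f_\pm}{\ell M}\Big)=\frac1{2\pi i}\int_{(\epsilon)}\widetilde F_w(-\omega)(\ell M)^{-\omega}f_\pm^\omega\,d\omega,
\]
where $\widetilde F_w(-\omega)$ decays rapidly in $|w+\omega|$. Next, for $1\le a',b'\le N$,
\[
f_\pm^\omega=(a'b')^{\omega/2}\varphi_\pm\big(\log(a'/b')\big),\qquad\varphi_\pm(v)=|e^{v/2}\pm e^{-v/2}|^\omega\,U(|v|/\log N).
\]
For $0\le i\le2$ we have $\varphi_+^{(i)}(v)\ll Q^\varepsilon|\omega|^2$ and $\varphi_-^{(i)}(v)\ll Q^\varepsilon|\omega|^2|v|^{\epsilon-i}$. Hence the Fourier transforms satisfy
\[
\widehat\varphi_\pm(t)\ll Q^\varepsilon|\omega|^2(1+|t|)^{-1-\epsilon}.
\]
For $\varphi_+$, integrate by parts twice. For $\varphi_-$, first split off the range $|v|\ll1/|t|$ with a smooth cutoff and estimate it trivially.

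After Fourier inversion and \eqref{weight}, the sums over $g,a',b'$ are bounded by $T(\psi)$ with $z_1=-\omega/2-it$ and $z_2=-\omega/2+it$. Apply Lemma~\ref{lem:T} to dyadic ranges of $j$. Each $j$ arises from $O(Q^\varepsilon)$ pairs $(e,\ell)$, and the integrals over $t$, $\omega$, and $w$ converge absolutely. The contribution of $M$ is thus
\[
\ll Q^{\theta+\varepsilon}M^{1-\theta}\max_R\Big(\min\Big\{\frac1R,\frac N{MR^2}\Big\}R(R+H)\Big)\ll Q^{\theta+\varepsilon}M^{1-\theta}\Big(\frac NM+H\Big).
\]
Summing over $D\le M\ll Q$ gives $O(Q^{\theta+\varepsilon}ND^{-\theta}+Q^{1+\varepsilon}H)$. Since $D=N^{1/2}$, this proves Proposition~\ref{prop:rest}.

\section{Finishing the proof of Theorem~\ref{thm:main}}\label{sec:finish}

Insert Propositions~\ref{prop:principal} and \ref{prop:rest} into \eqref{start}. The unit vectors were arbitrary, so
\[
\|\cS-\cI_0-\cM\|_H\ll Q^{\Theta+\varepsilon}(XH)^{1-\Theta/2}+Q^{1+\varepsilon}H.
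\]
The operator norm is at most the Hilbert--Schmidt norm, and $\sum_{h,k\le H}h/k\ll H^2\log2H$. Hence Proposition~\ref{prop:M} and the estimate $\cI_1=\cI_1^\circ+O(Q^{1+\varepsilon})$ give $\|\cM-\cI_1-\cJ\|_H\ll Q^{1+\varepsilon}H$. This proves the first bound.

In \eqref{Jdef}, apply Lemma~\ref{lem:P} with $\sigma_p=\frac12-3\epsilon$ when $h_p>k_p$, and $\sigma_p=0$ otherwise. This gives
\begin{equation}\label{Jbound}
\cJ_{A,B}(h,k)\ll Q^{\frac32+\varepsilon}\big((h,k)/h\big)^{1/2},
\end{equation}
whether or not the shifts are distinct. Since $\sum_{h,k\le H}(h,k)/h\ll H^{1+\epsilon}$, the second bound follows. \qed

\section{The size of the secondary term: proof of Theorem~\ref{thm:J}}\label{sec:J}

Let $\kappa=0$ and $h=1$, and let $k$ be $1$ or a prime. Consider $\cP_p$ at the point $(s,0,\frac12+v-s,0)$, with $|\re s|\le\frac1{20}$ and $|v|\le\frac1{20}$. Then $t_1=1+v$, $t_2=\frac12$, and $t_3=\frac12+s-v$. For $p\ne k$ we repeat the computation in Lemma~\ref{lem:P}, keeping the term $m=n=1$. This gives
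\[
\cP_p=\frac{L_1+L_2+L_3-2}{L_1L_2L_3}+\frac{r^2}{p^{1+s}}+O(p^{-4/3})=1+\frac{r^2}{p^{1+s}}-\frac r{p^{1+s-v}}+O(p^{-4/3}).
\]
For $p=k$, the terms of $Z_p$ with $m=0$ sum to $L_2$, and so $\cP_p=1+O(p^{-2/5})$. Therefore
\[
\cP(s,0,\hf+v-s,0)=\frac{\zeta(1+s)^{r^2}}{\zeta(1+s-v)^r}\,\mathcal A_k(s,v),
\]
where $\mathcal A_k$ is holomorphic and uniformly bounded in the stated region. At $s=v=0$ every $K_p(i,j)$ is positive, so $\mathcal A_1(0,0)>0$. Also $\mathcal A_k(0,0)\to\mathcal A_1(0,0)$ as $k\to\infty$.

In \eqref{Jdef}, take the residue at $v=0$. This involves at most $r-1$ derivatives of $\zeta(1+s-v)^{-r}$. Since $r^2\ge2r-1$, no negative power of $\zeta(1+s)$ remains. We may thus move $s$ to real part $-\frac1{20}$, crossing only the pole at $0$. The new contour contributes $O(Q^{3/2}(Q/X)^{1/20}(\log Q)^r)$. Near $s=v=0$, the integrand, including the constant factors $V(0)\zeta(\frac12)^r$, is
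\[
Q^{\frac32}\,\frac{(s-v)^r}{s^{r^2+1}v^r}\,Q^{(\eta-1)s+v}\,\mathcal B_k(s,v).
\]
Here $\mathcal B_k$ is holomorphic and uniformly bounded, and
\[
\mathcal B_k(0,0)=V(0)^2\,\tW(\tfrac32)\,\zeta(\hf)^{r+1}\mathcal A_k(0,0).
\]
Expanding $(s-v)^r$, we obtain, uniformly in $k$,
\begin{equation}\label{Jasymp}
\cJ_{A,A}(1,k)=\big(\mathcal B_k(0,0)\gamma_r(\eta)+o(1)\big)Q^{\frac32}(\log Q)^{r^2-1},
\end{equation}
where
\[
\gamma_r(\eta)=\sum_{j=0}^{r-1}(-1)^j\binom rj\frac{(\eta-1)^{r^2-r+j}}{(r-1-j)!\,(r^2-r+j)!}.
\]
The ratio of the absolute values of consecutive terms is
\[
\frac{(r-j)(r-1-j)(\eta-1)}{(j+1)(r^2-r+j+1)}<1,
\]
so $\gamma_r(\eta)>0$. Since $\zeta(\frac12)<0$, the first assertion follows, with $c=2\mathcal B_1(0,0)\gamma_r(\eta)$.

For the second, put $H=Q^\vartheta$. Let $\lambda_1^\pm=1$, let $\lambda_p^\pm=\pm1$ for primes $H/2<p\le H$, and let $\lambda_h^\pm=0$ otherwise. Then
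\[
\cJ[\lambda^+]-\cJ[\lambda^-]=4\sum_{H/2<p\le H}\frac{\cJ_{A,A}(1,p)+\cJ_{A,A}(p,1)}{\sqrt p}.
\]
By \eqref{Jasymp} and \eqref{Jbound}, this has absolute value $\gg Q^{3/2}H^{1/2}/\log Q$. So one of $\lambda^\pm$ has the required property. \qed

\section{The two-swap terms: proof of Theorem~\ref{thm:omega}}\label{sec:omega}

Let $A=B=\{0,0\}$. It suffices to prove the result for $\cE$ with a nonnegative $V\in C_c^\infty(0,\infty)$. Indeed, $\cJ=0$ for such a $V$, and both $\cE$ and $\cE-\cJ$ are quadratic forms in the weight. If $V_0$ is any weight as in Section~\ref{sec:results}, then twice the value of either form at $V$ is the second difference of its values at $V_0$, $V_0+V$, and $V_0+2V$. So one of these three weights has the required property.

\subsection{Duality}
Let a star mark the quantities formed, as in Section~\ref{sec:notation}, with $\kappa=2$, the length $X^*=Q^2/X$, and the weight $V^*$ whose Mellin transform is $\tV(-s)\XX(\frac12-s)^2$. This transform is holomorphic in $\re s>-\frac12$, so $\cJ^*=0$.

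\begin{lemma}\label{lem:dual}
We have $\cE=\cI_2-\cI_2^*+\cE^*$.
\end{lemma}

\begin{proof}
Put $\Gamma_q(s)=q^{-s}\XX(\frac12+s)$, so that $\Gamma_q(s)\Gamma_q(-s)=1$. For even primitive $\chi$, the functional equation reads $L(\frac12+s,\chi)=\omega_\chi\Gamma_q(s)L(\frac12-s,\overline\chi)$, with $\omega_\chi\omega_{\overline\chi}=1$. By Mellin inversion,
\[
\sum_m\frac{\tau_A(m)\chi(m)}{\sqrt m}V\Big(\frac mX\Big)=\omega_\chi^2\sum_m\frac{\tau_A(m)\overline\chi(m)}{\sqrt m}V^*\Big(\frac{mX}{q^2}\Big).
\]
Applying this to $\chi$ and to $\overline\chi$ gives $\cS=\cS^*$.

It remains to show that $\sum_{\ell\le2}\cI_\ell=\sum_{\ell\le2}\cI_\ell^*$. By the definition of $\mathcal R_\ell$,
\[
\sum_{\ell\le2}\mathcal R_\ell(\{x_1,x_2\},\{-x_3,-x_4\})=\Gamma_q(-x_3)\Gamma_q(-x_4)\,\Sigma(x_1,x_2,x_3,x_4),
\]
where
\[
\Sigma=\sum_{\substack{I\subset\{1,2,3,4\}\\|I|=2}}\mathcal Z_q\big(\{x_i\}_{i\in I},\{-x_j\}_{j\notin I}\big)\prod_{j\notin I}\Gamma_q(x_j).
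\]
The function $\Sigma$ is symmetric, so by Section~\ref{sec:recipe} it is holomorphic for $|\re x_i|<\frac1{10}$. It has polynomial growth on smaller strips, by the maximum principle. Substitute $(s_1,s_2)\mapsto(-s_2,-s_1)$ in $\sum_\ell\cI_\ell^*$. Both sums then have the integrand
\[
\tV(s_1)\tV(s_2)X^{s_1+s_2}\Gamma_q(s_2)^2\,\Sigma(s_1,s_1,-s_2,-s_2),
\]
one on $\re s_i=\epsilon$ and the other on $\re s_i=-\epsilon$. Since $\tV$ is entire, the integrals agree.
\end{proof}

\subsection{Evaluating the two-swap terms}
Let $H\le Q^\vartheta$ with $H\asymp Q^\vartheta$, and put $Y=XH/Q^2\le1$. If $\vartheta=0$, take $H=1$, $\lambda_1=1$, and $u(s)=1$. If $\vartheta>0$, take $\lambda_p=\log p$ for primes $H/2<p\le H$, take $\lambda_h=0$ otherwise, and put $u(s)=2(1-2^{-s})/s$. We choose $\epsilon$ small in terms of $\eta$ and $\vartheta$. Since $\vartheta<1<\eta$, both $Q^{1/2}(X^*H)^{3/4}$ and $QH$ are smaller than $Q^2Y^{3/4}=Q^{1/2}(XH)^{3/4}$ by a fixed power of $Q$. So Theorem~\ref{thm:main} gives $\cE^*[\lambda]=o(Q^2Y^{3/4})$.

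Write $s=s_1+s_2$. By Lemma~\ref{lem:qsum},
\begin{equation}\label{I2}
\cI_2(h,k)=\frac1{2(2\pi i)^2}\int_{(\epsilon)}\int_{(\epsilon)}\Phi(s_1,s_2,2-2s)\XX(\hf+s_1)^2\XX(\hf+s_2)^2\cK_{h,k}\,ds_1\,ds_2+O(Q^{1+\varepsilon}),
\end{equation}
where $\cK_{h,k}=\cK_{h,k}(\{-s_2,-s_2\},\{-s_1,-s_1\})$. Put $x=p^{s-1}$. If $h_p=k_p$, then $B_p=(1+x)(1-x)^{-3}$. Hence
\[
\cK_{1,1}=\cK(s):=\frac{\zeta(1-s)^4}{\zeta(2-2s)}\prod_p\Big(1-\frac1p\Big)\Big(1+c_p\frac{(1-x)^3}{1+x}\Big).
\]
The product converges absolutely in $\re s<1$, and it has no zeros there. To see this, put $z=(1+x)/(1-x)$, which has positive real part. A local factor vanishes only if $z^3+2z^2+z+4c_p=0$. Since $0<4c_p<2$, the Routh--Hurwitz criterion shows that every root of this cubic has negative real part. By RH, therefore, $\cK(s)$ is holomorphic in $0<\re s<\frac34$, with polynomial growth on closed substrips. It has a pole at $s_0=1-\rho/2$, where $\rho$ is any fixed nontrivial zero of $\zeta$.

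If $(h_p,k_p)=(1,0)$, then $B_p=2p^{s_1-1/2}(1-x)^{-3}$, and similarly for $(0,1)$. So for distinct primes $h,k\in(H/2,H]$ and $0<\re s<\frac34$,
\[
\cK_{h,k}=4h^{s_1-\frac12}k^{s_2-\frac12}\cK(s)\big(1+O(H^{-1/4})\big),\qquad\cK_{h,h}\ll|\cK(s)|.
\]
Move the contours in \eqref{I2} to $\re s_i=\frac38-\epsilon$. For $\vartheta>0$, the prime number theorem under RH gives
\[
\sum_{h,k}\frac{\lambda_h\lambda_k}{\sqrt{hk}}\cK_{h,k}=\cK(s)H^s\big(u(s_1)u(s_2)+O(|s_1s_2|H^{-1/4})\big).
\]
For $\vartheta=0$ this holds with no error term. It follows that
\[
\cI_2[\lambda]=Q^2\mathcal G(Y)+o(Q^2Y^{3/4}),\qquad\mathcal G(Y)=\frac1{2\pi i}\int_{(1/2)}\tW(2-2s)\cK(s)\Psi(s)Y^s\,ds,
\]
where
\[
\Psi(s)=\frac1{4\pi}\int_{\mathbb R}\Upsilon(\tfrac s2+it)\Upsilon(\tfrac s2-it)\,dt,\qquad\Upsilon(z)=\tV(z)u(z)\XX(\hf+z)^2.
\]
The function $\Psi$ is holomorphic in $0<\re s<1$. The same contours give $\cI_2^*[\lambda]\ll Q^{1/2+\varepsilon}(X^*H)^{3/4}+Q^{1+\varepsilon}H$. By Lemma~\ref{lem:dual},
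\begin{equation}\label{EG}
\cE[\lambda]=Q^2\mathcal G(Y)+o(Q^2Y^{3/4}).
\end{equation}

\subsection{Choosing the weights}
Take $W$ supported so close to $1$ that $\tW(\rho)\ne0$. We can also choose $V\ge0$ with $\Psi(s_0)\ne0$. Otherwise, polarizing between a nonzero $V$ and its dilates would show that the Fourier transform of the even function $t\mapsto\Upsilon(\frac{s_0}2+it)\Upsilon(\frac{s_0}2-it)$ vanishes identically. This is impossible, as $\Upsilon$ is holomorphic and not identically zero.

With these weights, the right side of
\[
\int_0^\infty\mathcal G(Y)Y^{-s-1}\,dY=\tW(2-2s)\cK(s)\Psi(s)\qquad(0<\re s<\tfrac34)
\]
has a pole at $s_0$, and $\re s_0=\frac34$. We have $\mathcal G(Y)\ll Y^\epsilon$ for $Y\ge1$. If $\mathcal G(Y)$ were $o(Y^{3/4})$ as $Y\to0$, the left side at $s=s_0-\sigma$ would be $o(1/\sigma)$ as $\sigma\to0^+$, a contradiction. Hence $\mathcal G(Y)=\Omega(Y^{3/4})$ as $Y\to0$.

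If $\vartheta<2-\eta$, take $H=Q^\vartheta$. Then $Y=Q^{\eta+\vartheta-2}$ runs through all small positive numbers as the real parameter $Q$ grows, and \eqref{EG} proves the theorem. If $\vartheta=2-\eta$, fix $Y<1$ with $\mathcal G(Y)\ne0$ and take $H=YQ^\vartheta$. Then \eqref{EG} gives $|\cE[\lambda]|\gg Q^2$. \qed

\end{document}
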